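\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}
\setlist[enumerate]{topsep=2pt,noitemsep,label=\textup{(\alph*)}}

\newtheorem*{MainThm}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mL}{\mathbb{L}}
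\newcommand{\mM}{\mathbb{M}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Betti}{\mathrm{B}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ulEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\CSpin}{CSpin}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\Large A SHORT PROOF OF MOONEN'S THEOREM}
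\medskip

\textbf{\Large ON VARIETIES WITH $h^{2,0}=1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{quote}
\small
\textbf{Abstract.} Moonen has shown that the Tate conjecture for divisors and the Mumford-Tate conjecture in degree~$2$ hold for all fibres of a family with $h^{2,0}=1$ whose $H^2$ is not isotrivial. We give a short and uniform proof. It rests on the observation that the graph of the classical Kuga-Satake embedding is spanned by classes that become algebraic in some fibre, and is therefore stable under the Galois group.
\end{quote}

\section*{Introduction}

\subsection{}
For K3 surfaces in characteristic~$0$, the Tate and Mumford-Tate conjectures are theorems of Tankeev~\cite{Tankeev} and Andr\'e~\cite{AndreK3}. Moonen~\cite{Moonen} discovered that very little of the geometry of K3 surfaces is needed: it is enough that $h^{2,0}=1$ and that the Hodge structure can be made to move. The purpose of this paper is to give a simple proof of his result.

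\begin{MainThm}[Moonen]
Let $S$ be a non-singular irreducible complex variety and $f\colon \cX\to S$ a smooth projective morphism whose fibres have $h^{2,0}=1$. Suppose $R^2f_*\mQ$ is not isotrivial. Then for every $\xi\in S(\mC)$ and every prime number~$\ell$, the fibre $X=\cX_\xi$ satisfies the Tate conjecture for divisor classes and the Mumford-Tate conjecture for $H^2(X)$.
\end{MainThm}

\noindent
Moonen also has a version for submotives of $H^2(X)$ that are cut out by an algebraic cycle (\cite{Moonen}, Theorem~6.2). It is contained in our Theorem~\ref{General}, which allows any non-isotrivial subvariation with $h^{2,0}=1$.

\subsection{}
The Kuga-Satake construction embeds the Hodge structure $V=H^2(X,\mQ(1))$ into $\End(H)$, where $H$ is the $H^1$ of an abelian variety. The main difficulty is to relate the Galois actions on the two sides. Deligne~\cite{Deligne} and Andr\'e~\cite{AndreK3} do this by means of the large monodromy of the families they consider. In~\cite{Moonen} the possible monodromy groups are classified in terms of the endomorphism field of the variation. This leads to three cases, each with its own abelian varieties, which are obtained using norm functors, half-twists and quaternion algebras. We know of no other proof; the later work~\cite{HYZ} builds on the same analysis.

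\subsection{}
We use only the classical embedding $\iota\colon V\to \End(H)$, and we do not determine the monodromy group. By Rouch\'e's theorem, $V$ has a basis of vectors~$v$ each of which becomes a Hodge class at some point~$s$ of~$S$. At that point $v$ is a divisor class and $\iota(v)$ is an endomorphism of an abelian variety. Hence, over a large enough ground field, the pair $c=(v,\iota(v))$ is fixed by the Galois group of~$s$. The arithmetic fundamental group of~$S$ is the product of the geometric fundamental group and this Galois group. So the arithmetic orbit of~$c$ is the same as its geometric orbit, which lies in the graph of~$\iota$. It follows that the graph is stable under the arithmetic fundamental group. Thus $\iota$ is Galois equivariant at every point, and the Tate conjecture follows at once from Faltings's theorem.

\subsection{}
For the Mumford-Tate conjecture we note that $\End(H)$ contains the whole exterior algebra $\bigwedge V$. By Faltings, the Hodge-theoretic and the $\ell$-adic Lie algebra have the same invariants in it. We prove by linear algebra that a reductive subalgebra of $\fso(V)$ is determined by these invariants, provided it has enough elements with eigenvalues $1,-1,0,\ldots,0$. Such elements are supplied on one side by the Hodge decomposition, and on the other by valuations of Frobenius eigenvalues.

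Apart from basic Hodge theory and \'etale cohomology, the proof uses only the Kuga-Satake construction in families, the theorems of Faltings and Weil on abelian varieties, and Chebotarev's theorem. It needs no motivated or absolute Hodge cycles, no classification of Mumford-Tate groups, and no $p$-adic Hodge theory.

\subsection{}
Several of the ideas have earlier sources. Lemma~\ref{NL} is a form of Green's argument for the density of Noether-Lefschetz loci (\cite{Voisin}, 5.3.4). Moonen already specializes to a fibre with an extra divisor class, for instance in \cite{Moonen}, Proposition~6.6 and Lemma~7.5; what we add is that a spanning set of such classes makes the study of the monodromy unnecessary. We view $V$ as a space of endomorphisms in the same way as Madapusi Pera~\cite{MP}. Proposition~\ref{Criterion} takes the place of Zarhin's theorem~\cite{Zarhin} and of its $\ell$-adic version in \cite{Moonen}, Section~2. Lemma~\ref{Enough} could be deduced from Pink's general result \cite{Pink}, Theorem~3.18, on which Moonen relies. We prove it directly, by combining the idea of Serre's Frobenius tori~\cite{SerreRibet} with the trace argument of Katz and Ogus~\cite{Ogus} for finding ordinary primes, which was applied to K3 surfaces in \cite{JR} and~\cite{BZ}.

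\subsection{}
Section~\ref{Review} recalls the conjectures and the arithmetic results that we quote, and Section~\ref{Lie} contains the linear algebra. In Section~\ref{KS} we prove the Mumford-Tate conjecture for $V$ viewed inside $\End(H)$. In Section~\ref{Proof} we state the theorem in its general form and prove it by showing that $\iota$ is equivariant. We end by remarking that the same argument shows the motive of $H^2(X)$ to be abelian. For the Tate conjecture alone it suffices to read \ref{Stable}--\ref{Faltings}, \ref{KSpt}--\ref{KSfam} and \ref{General}--\ref{Descent}.

\subsection{}
\textit{Notation and conventions.} (a) We fix a prime number~$\ell$ and algebraic closures $\Qbar\subset\Qlbar$. For a $\mQ$-vector space~$U$ we write $U_\ell=U\otimes\Ql$. The letter~$K$ denotes a finitely generated subfield of~$\mC$, and $\Gamma_K=\Gal(\overline{K}/K)$ with $\overline{K}\subset\mC$.

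(b) Hodge structures and their variations (VHS) have coefficients in~$\mQ$. They are said to be of K3 type if they are polarizable of weight~$0$, with $h^{1,-1}=1$ and $h^{j,-j}=0$ for $j>1$. Divisor classes and endomorphisms of abelian varieties are also taken with rational coefficients.

(c) A VHS is isotrivial if its period map, on the universal cover of the base, is constant. For a polarizable VHS with a lattice this is the same as being constant on a finite \'etale cover, because a group that preserves a lattice and a definite form is finite.


\section{Review of the conjectures and of some arithmetic results}
\label{Review}

\subsection{}
\label{Stable}
Let $N$ be a Hodge structure obtained from the cohomology of smooth projective complex varieties by sums, tensor products, duals and Tate twists. Models of these varieties over a field~$K$ give an action of~$\Gamma_K$ on~$N_\ell$. Enlarging~$K$ replaces the image of~$\Gamma_K$ by an open subgroup, and any two models become isomorphic over a larger~$K$.

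We call a sub-Hodge structure $U\subset N$ \emph{Galois stable} if $U_\ell$ is stable under~$\Gamma_K$ for $K$ large enough. In that case $G^0_\ell(U)$ denotes the identity component of the Zariski closure of the image of~$\Gamma_K$ in $\GL(U_\ell)$; it depends neither on~$K$ nor on the models. We write $G_\Betti(U)$ for the Mumford-Tate group, which is connected and reductive. The Lie algebras of these groups are denoted by $\fg_\ell(U)$ and $\fg_\Betti(U)$.

\subsection{}
\label{Conjectures}
The \emph{Mumford-Tate conjecture} for a Galois stable~$U$ says that $G_\ell^0(U)=G_\Betti(U)\otimes\Ql$, or equivalently that $\fg_\ell(U)=\fg_\Betti(U)\otimes\Ql$. If $U\subset H^2(X,\mQ(1))$, the \emph{Tate conjecture} for~$U$ says that $G_\ell^0(U)$ is reductive and that its invariants in~$U_\ell$ are $\Ql$-linear combinations of divisor classes.

\subsection{}
\label{Faltings}
Let $A$ be an abelian variety over~$K$, and let $H=H^1(A(\mC),\mQ)$. By Faltings (\cite{Faltings}, Theorem~1), the representation of~$\Gamma_K$ on~$H_\ell$ is semisimple and its commutant is spanned by the endomorphisms of~$A$. For $K$ large, this commutant is therefore the $\Ql$-span of the Hodge classes in $\End(H)$. Consequently, if $U\subset\End(H)$ is a Galois stable sub-Hodge structure, then $G_\ell^0(U)$ is reductive and
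\begin{equation}
\label{eq:Faltings}
U_\ell^{\,G_\ell^0(U)} = U^{G_\Betti(U)}\otimes\Ql\, .
\end{equation}

\subsection{}
\label{Frobenius}
Extend $A$ to an abelian scheme over a normal integral scheme~$Z$ of finite type over $\mZ[1/\ell]$ with function field~$K$. Then $\Gamma_K$ acts on~$H_\ell$ through its quotient $\pi_1(Z)$. By a \emph{Frobenius element} we mean an $F\in\Gamma_K$ that maps to a geometric Frobenius at a closed point of~$Z$ whose residue field is a \emph{prime} field~$\mathbb{F}_p$. Such points have density~$1$. By Chebotarev's theorem (\cite{SerreNX}, Chapter~9), the Frobenius elements therefore have dense image in $\pi_1(Z)$.

By Weil, the characteristic polynomial of~$F$ on~$H_\ell$ has integer coefficients, and its complex roots have absolute value~$\sqrt{p}$. In particular, if $\beta$ is an eigenvalue then $\beta$ and $p/\beta$ are both algebraic integers.

\subsection{}
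\label{Log}
Let $G\subset\GL_n$ be an algebraic group over~$\Qlbar$, let $g\in G(\Qlbar)$, and let $\Lambda$ be the multiplicative group generated by the eigenvalues of~$g$. For a homomorphism $\nu\colon\Lambda\to\mQ$, let $\nu(g)$ be the endomorphism that acts as the scalar $\nu(\beta)$ on the generalized $\beta$-eigenspace of~$g$. Then
\[
\nu(g)\in\Lie(G)\, .
\]
Indeed, the algebraic subgroup of~$G$ generated by the semisimple part of~$g$ is diagonalizable with character group~$\Lambda$, so its Lie algebra is $\Hom(\Lambda,\Qlbar)$.


\section{Lie algebras with enough elements of K3 type}
\label{Lie}

\subsection{}
Let $V$ be a finite dimensional vector space over an algebraically closed field~$k$ of characteristic~$0$, and let $\phi$ be a non-degenerate symmetric bilinear form on it. We identify $V\otimes V$ with $\End(V)$ by the rule $(u\otimes w)(v)=\phi(w,v)u$. Setting $u\wedge w=u\otimes w-w\otimes u$, we get $\bigwedge^2V=\fso(V)$, and
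\begin{equation}
\label{eq:Bracket}
[y,u\wedge w]=yu\wedge w+u\wedge yw\qquad\text{for $y\in\fso(V)$.}
\end{equation}

Call $x\in\fso(V)$ \emph{of K3 type} if it is semisimple with eigenvalues $1,-1,0,\ldots,0$. Such an element can be written as $x=e\wedge e'$, where $xe=e$, $xe'=-e'$ and $\phi(e,e')=1$. We say that a Lie subalgebra $\fg\subset\fso(V)$ has \emph{enough elements of K3 type} if for every non-trivial simple submodule $W\subset V$ there is an $x\in\fg$ of K3 type with $xW\neq0$.

\begin{proposition}
\label{Criterion}
Suppose $\fg\subset\fso(V)$ acts semisimply on~$V$ and has enough elements of K3 type. Then $\fg$ is the annihilator in $\fso(V)$ of the space of invariants $(\bigwedge V)^{\fg}$.
\end{proposition}

\begin{proof}
Write $V=V^\fg\oplus W_1\oplus\cdots\oplus W_r$ with the $W_i$ simple and non-trivial. Let $W_i'$ be the orthogonal complement of the sum of all summands other than~$W_i$. This is a submodule that $\phi$ identifies with the dual of~$W_i$; in particular it is simple. Let $y\in\fso(V)$ annihilate $(\bigwedge V)^\fg$. We shall prove that for every~$i$,
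\[
\textup{(a)}\quad W_i\wedge W_i'\subset\fg\, ,\qquad\qquad \textup{(b)}\quad yW_i\subset W_i\, .
\]
This suffices. Indeed, $y$ kills $V^\fg$, so (b) means that $y\in\sum W_i\otimes W_i'$. As the tensor~$y$ is antisymmetric, it lies in $\sum W_i\wedge W_i'$, and hence in~$\fg$ by~(a).

Drop the index~$i$, and choose $x=e\wedge e'\in\fg$ of K3 type with $xW\neq0$. Replacing $x$ by~$-x$ if necessary, we have $e\in W$. Then $-1$ is an eigenvalue of~$x$ on the dual module~$W'$, so $e'\in W'$.

For~(a) we use the standard argument by which a highest and a lowest weight vector generate a tensor product. Write $\fg=\fp\oplus\fn$, where $\fp$ and~$\fn$ are the sums of the eigenspaces of $\ad(x)$ with eigenvalues $\geq0$ and $<0$, respectively. Then $\fp e\subset ke$ and $\fn e'=0$. By the Poincar\'e-Birkhoff-Witt theorem, $W'=U(\fp)U(\fn)e'=U(\fp)e'$. The subspace $\{w\in V\mid e\wedge w\in\fg\}$ contains~$e'$ and is stable under~$\fp$ by~\eqref{eq:Bracket}, so it contains~$W'$. Hence the subspace $\{u\in V\mid u\wedge W'\subset\fg\}$ contains~$e$. It is stable under~$\fg$ by~\eqref{eq:Bracket}, so it contains~$W$.

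For~(b), first suppose $W=W'$. Then $\phi$ is non-degenerate on~$W$, so $\fg$ acts on~$W$ with trace zero and kills a generator~$\delta$ of $\bigwedge^{\dim W}W$. Thus $y\delta=0$, and $y$ preserves $W=\{v\in V\mid v\wedge\delta=0\}$.

If $W\neq W'$ then $W\cap W'=0$, so $e'\notin W$ and $e\notin W'$. The eigenvalues of~$x$ show that neither $W$ nor~$W'$ is self-dual. Being simple, both are isotropic. For dual bases $(w_j)$ of~$W$ and $(w_j')$ of~$W'$, the $\fg$-invariant element $z=\sum w_j\wedge w_j'$ acts as $1$ on~$W$, as $-1$ on~$W'$, and as $0$ on $(W\oplus W')^\perp$. Since $[y,z]=0$, the eigenspace~$W$ is preserved by~$y$.
\end{proof}


\section{The Kuga-Satake construction and the Mumford-Tate conjecture}
\label{KS}

\subsection{}
\label{KSpt}
We recall the construction from \cite{Deligne}, \S\S3--4. Let $(V,\phi)$ be a polarized Hodge structure of K3 type, of dimension~$n$, and let $C=C^+\oplus C^-$ be its Clifford algebra. The group $\CSpin(V)$ consists of the units~$g$ of~$C^+$ with $gVg^{-1}=V$. It acts on~$V$ by conjugation, which makes it an extension of $\SO(V)$ by~$\mathbb{G}_{\mathrm m}$. Let $H$ be the vector space~$C$, on which $\CSpin(V)$ acts by left multiplication.

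The homomorphism $\mathbb{S}\to\SO(V)_\mR$ that defines the Hodge structure lifts to $\CSpin(V)_\mR$ in such a way that $H$ becomes a polarizable Hodge structure of type $(1,0)+(0,1)$. Thus $H=H^1(A,\mQ)$ for a complex abelian variety~$A$. (Deligne uses~$C^+$ instead of~$C$. Right multiplication by a non-isotropic vector gives $C^+\cong C^-$ as representations, so up to isogeny our~$A$ is the square of his.) Left multiplication defines an injective map
\[
\iota\colon V\to\End(H)\, .
\]
It is $\CSpin(V)$-equivariant, and is therefore a morphism of Hodge structures.

\subsection{}
\label{KSfam}
Let $(\mV,\phi)$ be a polarized VHS of K3 type, admitting a lattice, over a non-singular irreducible complex variety~$S$. After replacing~$S$ with a connected finite \'etale cover, the monodromy representation lifts to the spin group, and the Hodge structures~$H$ attached to the fibres form a variation $\mH=R^1a_*\mQ$ for an abelian scheme $a\colon\cA\to S$. See \cite{Deligne}, \S5, or \cite{AndreK3}, \S5. By equivariance, the maps~$\iota$ form a morphism of variations $\iota\colon\mV\to\ulEnd(\mH)$.

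\begin{proposition}
\label{MTKS}
In the situation of\/~\textup{\ref{KSpt}}, identify $V$ with $\iota(V)\subset\End(H)$, and assume that it is Galois stable. Then the Mumford-Tate conjecture holds for~$V$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{}
\label{Eigenvalues}
Choose a model of~$A$ over a field~$K$ so large that $V_\ell$ is stable under~$\Gamma_K$, that the image of~$\Gamma_K$ in $\GL(V_\ell)$ has connected Zariski closure, and that the endomorphisms and the $\ell^2$-torsion points of~$A$ are defined over~$K$.

The right multiplications by elements of~$C$ and the projection onto~$C^+$ are endomorphisms of the Hodge structure~$H$, so they commute with~$\Gamma_K$. Hence $\Gamma_K$ acts on~$H_\ell$ as left multiplication by units of~$C^+_\ell$. These units normalize~$V_\ell$, so they lie in $\CSpin(V_\ell)$. In particular, $\fg_\ell(V)\subset\fso(V_\ell)$.

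Let $F$ be a Frobenius element, with residue field~$\mathbb{F}_p$, and put $m=\lfloor n/2\rfloor$. By the usual description of the weights of the spin representations, there are $\beta,\alpha_1,\ldots,\alpha_m\in\Qlbar^{\,*}$ such that the eigenvalues of~$F$ on~$V_\ell$ are $\alpha_1^{\pm1},\ldots,\alpha_m^{\pm1}$, together with~$1$ if $n$ is odd, and its eigenvalues on~$H_\ell$ are
\begin{equation}
\label{eq:Spin}
\beta\cdot\prod_{i\in I}\alpha_i\qquad\text{for $I\subset\{1,\ldots,m\}$,}
\end{equation}
each~$I$ being counted $2^{n-m}$ times. Let $\Lambda\subset\Qbar^{\,*}$ be the group generated by the numbers~\eqref{eq:Spin}. Its elements are congruent to~$1$ modulo~$\ell^2$ in~$\Qlbar$, so $\Lambda$ is torsion-free. Each $\alpha_i^{\pm1}$ is a quotient of two eigenvalues on~$H_\ell$. It therefore lies in~$\Lambda$, and by~\ref{Frobenius} it is integral over $\mZ[1/p]$ and all its complex absolute values are~$1$.

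\begin{lemma}
\label{Trace}
The trace of~$F$ on~$V_\ell$ lies in $\mZ[1/p]\cap[-n,n]$.
\end{lemma}

\begin{proof}
It remains to see that the trace is rational. The multiset~\eqref{eq:Spin} is stable under $\Gal(\Qbar/\mQ)$. So it suffices to show that, for any $\beta,\alpha_1,\ldots,\alpha_m$ in~$\Lambda$, this multiset determines the multiset $\{\alpha_i^{\pm1}\}$.

Make the free abelian group~$\Lambda$ into a totally ordered group. Replacing $(\beta,\alpha_i)$ by $(\beta\alpha_i,\alpha_i^{-1})$ changes neither multiset, so we may assume $1\leq\alpha_1\leq\cdots\leq\alpha_m$. Then $\beta$ is the least element of~\eqref{eq:Spin}, and $\beta\alpha_{j+1}$ is the least element that is left after removing the terms with $I\subset\{1,\ldots,j\}$. This determines the~$\alpha_j$ inductively.
\end{proof}

\begin{lemma}
\label{Enough}
The Lie algebra $\fg_\ell(V)\otimes\Qlbar$ has enough elements of K3 type.
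\end{lemma}

\begin{proof}
The group $G=G_\ell^0(V)\otimes\Qlbar$ is connected, and it is reductive by~\ref{Faltings}. Let $W\subset V\otimes\Qlbar$ be a non-trivial simple submodule. The characters of $W$ and of $V\otimes\Qlbar$ are then non-constant functions on the irreducible variety~$G$. The Frobenius elements are Zariski dense in~$G$, so we can choose one, $F$, with
\[
\tr(F|W)\neq\dim(W)\qquad\text{and}\qquad t:=\tr(F|V_\ell)\notin\mZ\cap[-n,n]\, .
\]

By the first condition, $F$ has an eigenvalue $\alpha\neq1$ on~$W$. It lies in~$\Lambda$, so it is not a root of unity. As all its complex absolute values are~$1$, Kronecker's theorem shows that it is not an algebraic integer. But it is integral over $\mZ[1/p]$, so there is a valuation $\nu\colon\Qbar^{\,*}\to\mQ$ with $\nu(p)=1$ and $\nu(\alpha)\neq0$. By~\ref{Log}, the endomorphism $x=\nu(F|V_\ell)$ lies in $\Lie(G)$, and $xW\neq0$.

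By the second condition and Lemma~\ref{Trace} we have $\nu(t)\leq-1$. Hence $|\nu(\alpha_i)|\geq1$ for some~$i$. On the other hand, $\sum_i|\nu(\alpha_i)|$ is the difference between the largest and the smallest valuation of the numbers~\eqref{eq:Spin}, and these valuations lie in $[0,1]$ by~\ref{Frobenius}. So one of the $\nu(\alpha_i)$ is $\pm1$ and all others are zero. This means that $x$ is of K3 type.
\end{proof}

\subsection{}
\textit{Proof of Proposition~\textup{\ref{MTKS}}.} The group $G_\Betti(V)_\mC\subset\SO(V_\mC)$ is generated by the images of the $\Aut(\mC)$-conjugates of the Hodge cocharacter. The derivatives of these cocharacters are of K3 type, so $\fg_\Betti(V)\otimes\mC$ has enough elements of K3 type. By Lemma~\ref{Enough} the same holds for $\fg_\ell(V)\otimes\Qlbar$. Both are Lie algebras of reductive groups, so Proposition~\ref{Criterion} applies to them. Invariants and annihilators commute with extension of scalars; hence $\fg_\Betti(V)\otimes\Ql$ and $\fg_\ell(V)$ are the annihilators in $\fso(V_\ell)$ of their respective invariants in $\bigwedge V_\ell$.

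It remains to see that these invariants are the same. The map
\[
\textstyle\bigwedge V\to\End(H)\, ,\qquad v_1\wedge\cdots\wedge v_r\mapsto\sum_{\pi\in\mathfrak{S}_r}\operatorname{sgn}(\pi)\; v_{\pi(1)}\circ\cdots\circ v_{\pi(r)}
\]
is an isomorphism onto the algebra of left multiplications by~$C$, as one sees using an orthogonal basis of~$V$. It respects the Hodge structures and the Galois actions, because composition in $\End(H)$ does. We conclude by applying~\eqref{eq:Faltings} to $U=\bigwedge V$. \qed


\section{Noether-Lefschetz classes and the proof of the main theorem}
\label{Proof}

We now state the result in its general form. The Main Theorem is the case $\mM=R^2f_*\mQ$. To obtain \cite{Moonen}, Theorem~6.2, take for~$\mM$ the image of the monodromy invariant projector that is given there.

\begin{theorem}
\label{General}
Let $f\colon\cX\to S$ be a smooth projective morphism to a non-singular irreducible complex variety. Let $\mM\subset R^2f_*\mQ$ be a sub-VHS with $h^{2,0}=1$ that is not isotrivial. Let $\xi\in S(\mC)$ and $M=\mM_\xi\subset H^2(\cX_\xi,\mQ)$. Then $M$ is Galois stable, the Tate conjecture holds for~$M(1)$, and the Mumford-Tate conjecture holds for $M(1)$ and for~$M$.
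\end{theorem}

The assumption that $\mM$ is not isotrivial enters only through the following lemma.

\begin{lemma}
\label{NL}
Let $(\mV,\phi)$ be a polarized VHS of K3 type over~$S$ that is not isotrivial. Then there exist points $s_1,\ldots,s_n\in S(\mC)$, Hodge classes $v_i\in\mV_{s_i}$, and paths from the~$s_i$ to~$\xi$ along which the~$v_i$ are transported to a basis of~$\mV_\xi$.
\end{lemma}

\begin{proof}
Choose a holomorphic map from the unit disc~$\Delta$ to~$S$ along which the period map is not constant, and join the image of~$0$ to~$\xi$ by a path. This identifies all fibres of~$\mV$ over~$\Delta$ with $V=\mV_\xi$. Let $\omega\colon\Delta\to V_\mC$ be a holomorphic map such that $\omega(s)$ spans the isotropic line $V_s^{1,-1}$. A real vector~$v$ is of type $(0,0)$ at~$s$ if and only if $\phi(v,\omega(s))=0$. In particular the line $\mC\,\omega(s)$ determines the Hodge structure, so it is not constant.

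There is a $v_0\in V_\mR\cap V_0^{0,0}$ for which the function $s\mapsto\phi(v_0,\omega(s))$ is not identically zero. For otherwise all $\omega(s)$ would lie in the plane $V_0^{1,-1}\oplus V_0^{-1,1}$. This plane has only two isotropic lines, so $\mC\,\omega(s)$ would be constant.

The function $\phi(v_0,\omega(s))$ thus has an isolated zero at $s=0$. By Rouch\'e's theorem, $\phi(v,\omega(s))$ has a zero in~$\Delta$ for every~$v$ in some neighbourhood of~$v_0$ in~$V_\mR$. This neighbourhood contains a $\mQ$-basis $v_1,\ldots,v_n$ of~$V$, and each~$v_i$ is a Hodge class at some point of~$\Delta$.
\end{proof}

\subsection{}
\label{Setup}
We turn to the proof of Theorem~\ref{General}. The variation $\mV=\mM(1)$ is of K3 type and admits a lattice. Choose a polarization. We may replace~$S$ by a connected finite \'etale cover, and~$\xi$ by a point above it. So by~\ref{KSfam} we may assume that we have an abelian scheme $a\colon\cA\to S$ and the embedding $\iota\colon\mV\to\ulEnd(\mH)$, where $\mH=R^1a_*\mQ$. Consider the graph of~$\iota$, which is a sub-VHS
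\[
\mT\;\subset\;\mL:=R^2f_*\mQ(1)\oplus\ulEnd(\mH)\, .
\]
We write $V$, $H$, $T$ and~$L$ for the fibres of $\mV$, $\mH$, $\mT$ and~$\mL$ at~$\xi$.

Choose points~$s_i$, classes~$v_i$ and paths as in Lemma~\ref{NL}, and put $c_i=(v_i,\iota(v_i))\in\mT_{s_i}$. Both components of~$c_i$ are Hodge classes. So the first is a divisor class on~$\cX_{s_i}$, by the Lefschetz theorem on $(1,1)$-classes, and the second comes from an endomorphism of~$\cA_{s_i}$. Transported along the chosen paths, the~$c_i$ give a basis of~$T$, which we again denote by $c_1,\ldots,c_n$.

Now choose a field~$K$ over which $S$, $\cX$ and~$\cA$ have compatible models, and over which the points $\xi,s_1,\ldots,s_n$ and these finitely many divisors and endomorphisms are defined.

\begin{proposition}
\label{Descent}
The subspace $V_\ell\subset H^2(\cX_\xi,\Ql(1))$ is stable under~$\Gamma_K$, and the map $\iota\colon V_\ell\to\End(H_\ell)$ is $\Gamma_K$-equivariant.
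\end{proposition}

\begin{proof}
We must show that the graph $T_\ell\subset L_\ell$ is stable under~$\Gamma_K$. By smooth and proper base change, $\mL\otimes\Ql$ comes from a lisse sheaf on the model~$S_K$. Hence the \'etale fundamental group $\Pi=\pi_1(S_K,\xi)$ acts on~$L_\ell$. It sits in an exact sequence
\[
1\longrightarrow\Pi^\geo\longrightarrow\Pi\longrightarrow\Gamma_K\longrightarrow1\, ,
\]
and the topological fundamental group of $S(\mC)$ has dense image in~$\Pi^\geo$. As $\mT$ is a local subsystem of~$\mL$, the subspace~$T_\ell$ is stable under~$\Pi^\geo$.

A $K$-rational point~$s$, together with a path from~$s$ to~$\xi$, defines a section $\sigma_s\colon\Gamma_K\to\Pi$. Transport along the path identifies the Galois action on $\mL_s\otimes\Ql$ with the action on~$L_\ell$ through~$\sigma_s$. By our choice of~$K$, the vector~$c_i$ is therefore fixed by $\sigma_{s_i}(\Gamma_K)$, and
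\[
\Pi\cdot c_i=\Pi^\geo\cdot\sigma_{s_i}(\Gamma_K)\cdot c_i=\Pi^\geo\cdot c_i\subset T_\ell\, .
\]
Since the~$c_i$ span~$T_\ell$, this subspace is stable under~$\Pi$, and in particular under $\sigma_\xi(\Gamma_K)$.
\end{proof}

Thus $V=M(1)$ is Galois stable, and so is~$M$. Both as a Hodge structure and as a Galois representation, $V$ is identified with $\iota(V)\subset\End(H)$. By~\ref{Faltings}, the group $G^0_\ell(V)$ is reductive and its invariants are spanned by Hodge classes, which are divisor classes. This is the Tate conjecture for~$M(1)$.

\subsection{}
The Mumford-Tate conjecture for $V=M(1)$ now follows from Proposition~\ref{MTKS}, and it only remains to remove the Tate twist. Identify $\End(M)$ with $\End(V)$. Twisting by a character does not change the associated projective representation. Hence $\fg_\ell(M)$ agrees with $\fg_\ell(V)$ modulo scalars, and $\fg_\Betti(M)$ agrees with $\fg_\Betti(V)$ modulo scalars. It therefore suffices to show that $\fg_\Betti(M)$ and $\fg_\ell(M)$ both contain the scalars.

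For $\fg_\Betti(M)$ this holds because $M$ has non-zero weight. A Frobenius element acts on $M_\ell=V_\ell(-1)$ with eigenvalues of complex absolute value~$p$, by~\ref{Eigenvalues}. Applying~\ref{Log} with $\nu=\log_p|\cdot|$, for any embedding $\Qbar\to\mC$, we find that the identity lies in $\fg_\ell(M)$. This completes the proof of Theorem~\ref{General}. \qed

\begin{remark}
Although motives have played no role in the proof, the classes~$c_i$ also show that $\iota$ is motivated in the sense of~\cite{AndreMot}. We may assume from the start that $S$ is affine. Let $\cG$ be the motivic Galois group of Andr\'e's category of motives over~$\mC$, and let $R$ be the algebra of endomorphisms of the local system~$\mL$. For every $s\in S(\mC)$ the subalgebra $R\subset\End(\mL_s)$ is stable under~$\cG$, and the resulting action of~$\cG$ on~$R$ does not depend on~$s$ (\cite{AndreK3}, Lemma~6.1.1, and \cite{AndreMot}, Corollaire~5.1).

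The classes $c_i\in\mL_{s_i}$ are algebraic, hence fixed by~$\cG$. So the subspace $J\subset R$ of endomorphisms that kill all~$c_i$ is stable under~$\cG$. Now $J$ consists of the endomorphisms that vanish on~$\mT$. As $\mL$ is polarizable, $\mT$ is a direct summand of it, and therefore $T$ is the common kernel of the elements of~$J$ on~$L$. It follows that $T$ is stable under~$\cG$.

Thus $V$ is the realization of a submotive of $H^2(\cX_\xi)(1)$, which $\iota$ embeds into the motive $\ulEnd(H^1(\cA_\xi))$. This submotive is therefore abelian, and by \cite{AndreMot}, Th\'eor\`eme~0.6.2, its motivic Galois group equals its Mumford-Tate group. This was left open in~\cite{Moonen}; see also the introduction of~\cite{HYZ}.
\end{remark}

\end{document}
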